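\documentclass{article}

\title{On Mahler's $p$-adic approximation constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\maketitle

\begin{abstract}
In 1940 Mahler introduced the best constant $Y(p)$ in the $p$-adic analogue of Hurwitz's theorem. He showed that $Y(p)=\sqrt3/2$ for $p\equiv1\pmod 3$ and conjectured a value for the other primes. Deanin found that among the primes up to $101$ the conjecture fails only at $83$. We determine the order of magnitude of $Y(p)-\sqrt3/2$ for all primes $p\equiv2\pmod3$. It is $\sqrt{m(p)/p}$, where $m(p)$ is the least positive integer $m$ such that $m$ and $3p+m$ are both norms of Eisenstein integers. On a set of primes of positive lower density we obtain an asymptotic formula, and we prove that Mahler's conjecture is false on this set. We also show that the conjectured value does not always give the correct leading term. The proofs combine a steering algorithm for chains of lattices with the half dimensional sieve.
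\end{abstract}

\tableofcontents

\section{Introduction}

The best constant in rational approximation to real numbers is given by a classical result.

\begin{theo}[Hurwitz's theorem]
Every real irrational $\alpha$ satisfies $|s|\,|r-s\alpha|<1/\sqrt5$ for infinitely many fractions $r/s$. For the golden ratio, $1/\sqrt5$ cannot be replaced by a smaller number.
\end{theo}

We are concerned with the $p$-adic counterpart of this constant, which goes back to Mahler~\cite{mahler}. For a lattice $L\subset\R^2=\C$ put
$$y(L)=\frac{\operatorname{covol}(L)}{\min_{v\in L\setminus\{0\}}|v|^2}.$$
This is the imaginary part of the point representing $L$ in the standard fundamental domain of $SL_2(\Z)$. Thus $y(L)\ge\sqrt3/2$, with equality only for hexagonal lattices. For $\zeta\in\Z_p$ let $\Lambda_n(\zeta)=\{(r,s)\in\Z^2 \mid |r-s\zeta|_p\le p^{-n}\}$. Mahler's constant is
$$Y(p)=\inf_{\zeta\in\Z_p}\ \limsup_{n\to\infty}\ y(\Lambda_n(\zeta)).$$
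In other words, $1/Y(p)$ is the infimum of the numbers $c$ such that, for every $\zeta\in\Z_p$, the system
$$|r-s\zeta|_p\le p^{-n},\qquad 0<r^2+s^2\le c\,p^n$$
has an integer solution for infinitely many $n$.

The golden ratio has a continued fraction of period one. The corresponding $p$-adic objects are lattices which reproduce themselves after one step. For $p\ge5$, let $M(p)$ be the least value of $y(L)$ among the lattices $L$ having a sublattice of index $p$ of the form $\alpha L$, where $\alpha\in\C$ and $\alpha+\bar\alpha\ne0$. This is a minimum over the finitely many reduced binary quadratic forms of discriminant $t^2-4p$ with $0<t<2\sqrt p$. One has $Y(p)\le M(p)$, and Mahler's conjecture asserts that
$$Y(p)=M(p).$$

\begin{theo}[Mahler~\cite{mahler}, Deanin~\cite{deanin}]\label{known}~
\begin{enumerate}[{\rm (i)}]
\item If $p\equiv1\pmod3$, then $Y(p)=M(p)=\sqrt3/2$. Moreover $Y(p)\to\sqrt3/2$ as $p\to\infty$.
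\item Mahler's conjecture holds for all primes $p\le101$ other than $83$, and it fails for $p=83$.
\end{enumerate}
\end{theo}

This leaves two questions. How large is $Y(p)$ for $p\equiv2\pmod3$? Is the failure at $83$ an accident, so that the conjecture might still hold for all large primes, or for almost all primes?

From now on $p\ge5$ is a prime with $p\equiv2\pmod3$, and we write
$$E(p)=Y(p)-\frac{\sqrt3}{2},\qquad E^*(p)=M(p)-\frac{\sqrt3}{2}.$$
Let $\omega=e^{2\pi i/3}$ and $\OO=\Z[\omega]$. By a \emph{norm} we mean a positive integer of the form $|a|^2$ with $a\in\OO$. Let $m(p)$ be the least norm $m$ such that $3p+m$ is also a norm.

In Section \ref{sec-chains} we express $Y(p)$ through chains of lattices, and we describe the sublattices of index $p$ of a nearly hexagonal lattice. This gives the order of magnitude for every prime.

\begin{theo}[Theorem \ref{order}]\label{theoA}
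As $p\to\infty$,
$$\Big(\frac14-o(1)\Big)\sqrt{\frac{m(p)}{p}}\ \le\ E(p)\ \le\ E^*(p)\ \le\ (1+o(1))\sqrt{\frac{m(p)}{p}}.$$
\end{theo}

In Section \ref{sec-steer} we give an algorithm (Algorithm \ref{steer}) which produces chains alternating between two small regions in the space of lattices. It applies when a suitable number $3p+m$ has many representations as a norm, and its chains can stay strictly below $M(p)$. In Section \ref{sec-sieve} we use sieve methods to find primes to which it applies. The outcome is our main result. Densities are taken relative to the set of all primes.

\begin{theo}[Proposition \ref{density}, Theorem \ref{main}]\label{theoB}
For $K>0$ let $\PP_K$ be the set of $p$ with $m(p)\le K\sqrt{\log p\,\log\log p}$.
\begin{enumerate}[{\rm (i)}]
\item The set $\PP_K$ has lower density $\gg K/(1+K)$ and upper density $\ll K$.
\item For all $p\in\PP_K$ outside a set of density zero,
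$$Y(p)<M(p)\qquad\text{and}\qquad Y(p)=\frac{\sqrt3}{2}+\Big(\frac14+o(1)\Big)\sqrt{\frac{m(p)}{p}}.$$
\end{enumerate}
In particular, Mahler's conjecture is false for a positive proportion of all primes.
\end{theo}

Along a thinner sequence of primes, the conjecture is wrong already in the leading term.

\begin{theo}[Theorem \ref{ratio}]\label{theoC}
We have $\displaystyle\limsup_{p\to\infty}\frac{E^*(p)}{E(p)}\ge\frac{3\sqrt3}{4}=1.299\ldots$.
\end{theo}

Section \ref{sec-ex} contains two worked examples.

Two things are not achieved here. We give no exact formula for $Y(p)$ to replace the conjectured one. We also do not prove that the density of $\PP_K$ tends to $1/2$ as $K\to\infty$, which would extend Theorem \ref{theoB} (ii) to almost all primes $p\equiv2\pmod3$.

\paragraph{Relation to earlier work}
The origins of the ingredients are as follows.

\subparagraph{Chains of lattices}
The geometric treatment of $p$-adic approximation is due to Mahler~\cite{mahler}. It was used by Deanin~\cite{deanin} and recast in terms of the lattices $\Lambda_n(\zeta)$ by de Weger~\cite{deweger}. Lemma \ref{chain} and the inequality $Y(p)\le M(p)$ belong to this theory, and we claim no novelty for them.

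\subparagraph{Mahler's conjecture}
The closest earlier result is Deanin's counterexample, which was found by a computer search. We know of no earlier proof that the conjecture fails for infinitely many primes. Algorithm \ref{steer} and Theorems \ref{theoA}--\ref{theoC} appear to be new.

\subparagraph{Norms and their arguments}
Lemma \ref{lower} is proved by Iwaniec's method for shifted primes represented by a quadratic form~\cite{iwaniec72,iwaniec76}. We repeat the argument because we need uniformity in the shift. The use of multiplicative functions to study the angular distribution of lattice points on circles is due to K\'atai and K\"ornyei~\cite{katai} and to Erd\H os and Hall~\cite{erdoshall}.

\section{Preliminaries on chains of lattices}\label{sec-chains}

Implied constants are absolute unless we say otherwise. Two lattices $L,L'$ are \emph{similar} if $L'=cL$ for some $c\in\C^\times$. Similar lattices have the same value of $y$.

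\subsection{Definitions}

\begin{dfn}
A \emph{chain} is a sequence of lattices $L_0\supset L_1\supset\cdots$ in $\C$ such that $[L_n:L_{n+1}]=p$ for $n\ge0$ and $L_{n+1}\ne pL_{n-1}$ for $n\ge1$. Its \emph{height} is $\sup_n y(L_n)$.
\end{dfn}

\begin{lem}\label{chain}
The constant $Y(p)$ is the infimum of the heights of all chains. Moreover $Y(p)\le M(p)$.
\end{lem}

\begin{proof}
Since $\Z^2/\Lambda_n(\zeta)$ is cyclic of order $p^n$, every tail of $(\Lambda_n(\zeta))_n$ is a chain. Hence the infimum is at most $Y(p)$.

Conversely, let $(L_n)_n$ be a chain and let $\epsilon>0$. After scaling, $L_0=A\Z^2$ with $A\in SL_2(\R)$. The group $SL_2(\Z[1/p])$ is dense in $SL_2(\R)$. If $A'\in SL_2(\Z[1/p])$ is close enough to $A$, the lattices $L_n'=A'A^{-1}L_n$ satisfy $y(L'_n)\le(1+\epsilon)y(L_n)$ for all $n$.

The lattices spanning $\Z[1/p]^2$ over $\Z[1/p]$, taken modulo $p^{\Z}$, are the vertices of the tree of $SL_2(\mathbb{Q}_p)$ \cite[Chapter II]{serre}, and $(L'_n)_n$ is a ray in this tree. It therefore has a common tail with a ray starting at $\Z^2$. The latter has the form $(\Lambda_n(\zeta))_n$ with $\zeta\in\Z_p$, possibly after exchanging the two coordinates, and this exchange does not alter $y$. Thus $Y(p)\le(1+\epsilon)\sup_ny(L_n)$.

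Finally, suppose that $\alpha L\subset L$ has index $p$ and that $t=\alpha+\bar\alpha\ne0$. Then $t\in\Z$ and $\alpha^2=t\alpha-p$. If $\alpha^2L=pL$, then $t\alpha/p$ maps $L$ into itself, so $t^2/p\in\Z$. This is impossible because $0<|t|\le2\sqrt p<p$. Hence $(\alpha^nL)_n$ is a chain of height $y(L)$.
\end{proof}

\subsection{Lattices near the hexagonal lattice}

For $|w|<1$ put $\Phi_w(z)=z+w\bar z$ and $L_w=\Phi_w(\OO)$. For $w\in\C$ define
$$g(w)=\max_{j=0,1,2}\re(-\omega^jw),\qquad h(w)=\min\{g(w),g(-w)\}.$$
Both functions are $1$-Lipschitz and positively homogeneous. If $d\in[0,\pi/3]$ is the distance from $\arg w$ to $(2\pi/3)\Z$, then $g(w)=|w|\cos(\pi/3-d)$. Writing $\theta(w)\in[0,\pi/6]$ for the distance from $\arg w$ to $(\pi/3)\Z$, we get
\begin{equation}\label{gh}
\frac{|w|}2\le g(w)\le|w|,\qquad h(w)=|w|\cos\Big(\frac\pi3-\theta(w)\Big),\qquad \frac{|w|}2\le h(w)\le\frac{\sqrt3}2|w|.
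\end{equation}

For small $w$, the shortest vectors of $L_w$ are images of units of $\OO$. Therefore
\begin{equation}\label{yw}
y(L_w)=\frac{\sqrt3}{2}\cdot\frac{1-|w|^2}{1-2g(w)+|w|^2}=\frac{\sqrt3}{2}+\sqrt3\,g(w)+O(|w|^2).
\end{equation}
The lowest points of the fundamental domain represent $\OO$. Hence, if $y(L)\to\sqrt3/2$, then $L$ is similar to a lattice $L_w$ with $w\to0$.

\begin{dfn}
A pair $(a,b)\in\OO^2$ is \emph{admissible} if $|a|^2-|b|^2=3p$ and $a+b\equiv0\pmod{\sqrt{-3}}$. For such a pair put
$$\gamma_{a,b}(z)=\frac{az+b\bar z}{\sqrt{-3}},\qquad T_{a,b}(w)=\frac{b-\bar aw}{a-\bar bw}.$$
We also put $B(p)=\{b\in\OO\mid 3p+|b|^2\text{ is a norm}\}$.
\end{dfn}

If $|a|^2-|b|^2=3p$, then $a\equiv\pm b\pmod{\sqrt{-3}}$. So $b\in B(p)$ if and only if $(a,b)$ is admissible for some $a$. Since $3p$ is not a norm, we have $0\notin B(p)$ and $m(p)=\min_{b\in B(p)}|b|^2$.

\begin{lem}\label{edge}
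Let $|w|,|w'|<1$.
\begin{enumerate}[{\rm (i)}]
\item If $(a,b)$ is admissible, then $\Phi_w(\gamma_{a,b}\OO)$ is a sublattice of index $p$ in $L_w$, and it is similar to $L_{T_{a,b}(w)}$.
\item If $L_w$ has a sublattice of index $p$ similar to $L_{w'}$, then $w'=T_{a,b}(w)$ for some admissible pair. Equivalently,
\begin{equation}\label{rel}
aw'+\bar aw=b+\bar b\,ww'.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Every $\R$-linear map $\gamma:\C\to\C$ has the form $z\mapsto(az+b\bar z)/\sqrt{-3}$, with $a=\gamma(\omega)-\bar\omega\gamma(1)$ and $b=\omega\gamma(1)-\gamma(\omega)$. Its determinant is $(|a|^2-|b|^2)/3$. Since $\omega\equiv1\pmod{\sqrt{-3}}$, it maps $\OO$ into $\OO$ if and only if $a,b\in\OO$ and $a+b\equiv0\pmod{\sqrt{-3}}$. So the maps $\gamma_{a,b}$ are exactly the additive endomorphisms of $\OO$ of determinant $p$. A direct computation gives
\begin{equation}\label{comp}
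\Phi_w\circ\gamma_{a,b}=\frac{a-\bar bw}{\sqrt{-3}}\ \Phi_{T_{a,b}(w)},
\end{equation}
which proves (i). If $cL_{w'}$ has index $p$ in $L_w$, then $\Phi_w^{-1}\circ c\,\Phi_{w'}$ is an endomorphism of $\OO$ of determinant $p$. Now (ii) follows from \eqref{comp}.
\end{proof}

\subsection{Order of magnitude}

\begin{thm}\label{order}
As $p\to\infty$ we have $m(p)=o(p)$ and
$$\Big(\frac14-o(1)\Big)\sqrt{\frac{m(p)}{p}}\le E(p)\le E^*(p)\le(1+o(1))\sqrt{\frac{m(p)}{p}}.$$
\end{thm}

\begin{proof}
The similarity classes of the sublattices of index $p$ in a fixed lattice become equidistributed as $p\to\infty$ \cite{cou}. In particular, $\OO=L_0$ has such a sublattice similar to $L_{w'}$ with $w'\to0$. By Lemma \ref{edge} we have $w'=b/a$ for an admissible pair. Hence $m(p)=o(p)$.

For the upper bound, take an admissible pair with $|b|^2=m(p)$. The pairs $(\omega^ja,b)$ are all admissible. At least two of the three numbers $\omega^ja$ have real part of absolute value at least $|a|/2$, and at most one of the three is real. So we may assume that $a\notin\R$ and $|\re a|\ge|a|/2$. The fixed points of $T_{a,b}$ are the roots of $\bar bw^2-2(\re a)w+b=0$. Since $|b|=o(|a|)$, one root satisfies
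$$|w|=(1+o(1))\frac{|b|}{2|\re a|}\le(1+o(1))\sqrt{\frac{m(p)}{3p}}.$$
By \eqref{comp}, $\Phi_w\circ\gamma_{a,b}=\alpha\,\Phi_w$ for some $\alpha\in\C$. Comparing traces gives $\alpha+\bar\alpha=(a-\bar a)/\sqrt{-3}\ne0$. Thus $M(p)\le y(L_w)$, and the upper bound follows from \eqref{gh} and \eqref{yw}.

For the lower bound, take a chain of height at most $Y(p)+1/p$. We have just seen that $E(p)\to0$. So the first two members of the chain are similar to $L_w$ and $L_{w'}$ with $w,w'\to0$. By \eqref{gh} and \eqref{yw},
$$|w|,\ |w'|\le\Big(\frac{2}{\sqrt3}+o(1)\Big)\Big(E(p)+\frac1p\Big).$$
Relation \eqref{rel} gives $|b|(1-|ww'|)\le|a|(|w|+|w'|)$ for some admissible pair. Hence $|b|=o(|a|)$, so $|a|\sim\sqrt{3p}$, and
$$\sqrt{m(p)}\le|b|\le(4+o(1))\sqrt p\,\Big(E(p)+\frac1p\Big).$$
This proves the lower bound.
\end{proof}

To compare $Y(p)$ with $M(p)$ we need a much more precise lower bound for $M(p)$.

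\begin{prop}\label{Mlower}
Let $b_p$ be an element of $B(p)$ at which $h$ is minimal. Then $|b_p|^2\le3m(p)$, and for large $p$,
$$E^*(p)\ge\frac{h(b_p)}{2\sqrt p}-O\Big(\frac{m(p)}p\Big).$$
\end{prop}

\begin{proof}
The first assertion follows from \eqref{gh}. Write $m=m(p)$. By Theorem \ref{order} and \eqref{yw}, we have $M(p)=y(L_w)$, where $|w|\ll\sqrt{m/p}$ and $L_w$ is similar to one of its sublattices of index $p$. By \eqref{rel} there is an admissible pair with
$$b=2(\re a)w-\bar bw^2.$$
It follows that $|b|\ll|a||w|$, and hence $|b|\ll\sqrt m$ and $|a|=\sqrt{3p}\,(1+O(m/p))$. Moreover
$$h(b_p)\le h(b)\le2|a|\,g(w)+|b||w|^2.$$
Thus $g(w)\ge h(b_p)/(2\sqrt{3p})-O(m/p)$, and we conclude by \eqref{yw}.
\end{proof}

\begin{rmk}
The proof does not use the condition $\alpha+\bar\alpha\ne0$. So the strict inequality in Theorem \ref{theoB}, and Theorem \ref{theoC}, remain true if this condition is dropped from the definition of $M(p)$.
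\end{rmk}

\section{Steered chains}\label{sec-steer}

Relation \eqref{rel} says roughly that $b/|a|=e^{i\phi}w'+e^{-i\phi}w$, where $\phi=\arg a$. The sublevel sets of $g$ are triangles. A fixed point has $w=w'$, and so it lies essentially on the line through $b$. It is more economical to put $w$ at a vertex of the triangle and $w'$ on the other side of this line. We show that an infinite chain can be kept close to such a pair.

\subsection{The algorithm}

\begin{dfn}
Let $n$ be a norm, and write $n=3^en'$ with $3\nmid n'$. We denote by $\gap(n)$ the greatest length of an open arc of $\R/2\pi\Z$ containing no point $\arg a$ with $a\in\OO$, $a\equiv1\pmod{\sqrt{-3}}$ and $|a|^2=n'$.
\end{dfn}

Let $b\in B(p)$ and $n=3p+|b|^2$. There is a number $c=\pm(\sqrt{-3})^e$ such that $(ca,b)$ is admissible for all $a$ as in the definition. Hence every closed arc of length $\gap(n)$ contains $\arg a$ for some admissible pair $(a,b)$.

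Multiplying $b$ by a unit and conjugating it if necessary, we may assume that $\arg b=\theta:=\theta(b)$. Put $\rho=|b|/\sqrt n$, and let $\eta$ be a number with
\begin{equation}\label{hyp}
\rho\le\eta\le\eta_0,\qquad\gap(n)\le\eta/10.
\end{equation}
Here $\eta_0\le1/12$ is a small positive absolute constant. Define
$$\theta_1=0,\quad\theta_2=2\theta,\qquad s_j=\frac1{g(e^{i\theta_j})}=\sec\Big(\frac\pi3-\theta_j\Big),\qquad r_j=\frac{\rho s_j}{s_1+s_2}\qquad(j=1,2).$$
Then $s_1=2$ and $1\le s_2\le2$, and
$$r_1+r_2=\rho,\qquad\rho/3\le r_j\le2\rho/3,\qquad|r_1-r_2|\ll\rho\theta.$$
Let $\delta_0=C_1\sqrt\eta\,(\theta+\eta)$, where $C_1$ is a large absolute constant, and put
$$S_j=\{w\in\C\mid r_j+\eta\rho\le|w|\le r_j+2\eta\rho,\ \ |\arg w-\theta_j|\le\delta_0\}.$$

\begin{algo}[Steering algorithm]\label{steer}~
\begin{list}{}{}
\item[{\it Start}:] Choose $w_0\in S_1$ and put $L^{(0)}=L_{w_0}$.
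\item[{\it Loop}:] Suppose that $L^{(t)}=c_tL_{w_t}$ with $c_t\in\C^\times$ and $w_t\in S_j$. Choose $a$ such that
\begin{itemize}
\item $(a,b)$ is admissible and $w_{t+1}:=T_{a,b}(w_t)$ lies in $S_{3-j}$,
\item $L^{(t+1)}:=c_t\Phi_{w_t}(\gamma_{a,b}\OO)$ is different from $pL^{(t-1)}$, if $t\ge1$.
\end{itemize}
\end{list}
\end{algo}

At each step we have only one real parameter, $\arg a$, with which to control two coordinates. We use it to reset $|w|$. This can be done in two mirror-symmetric ways, and the choice between them keeps $\arg w$ from drifting.

\begin{prop}\label{welldef}
For suitable $C_1$ and $\eta_0$, and under hypothesis \eqref{hyp}, the choice in Algorithm \ref{steer} is always possible. Hence $(L^{(t)})_t$ is a chain.
\end{prop}

\begin{proof}
Let $w\in S_j$, $r=|w|$ and $k=3-j$. Then $\rho/3\le r\le5\rho/6$. For the moment let $a=\sqrt n\,e^{i\phi}$ with $\phi$ an arbitrary real number, and put $w'=(b-\bar aw)/(a-\bar bw)$. Define $\psi$ by $e^{-i\phi}w=re^{i(\theta+\psi)}$. Then
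\begin{equation}\label{wprime}
|w'|=\frac{|\rho-re^{i\psi}|}{|1-\rho re^{i\psi}|},\qquad ww'=e^{2i\theta}P(\psi),\quad\text{where }P(\psi)=\frac{re^{i\psi}(\rho-re^{i\psi})}{1-\rho re^{i\psi}}.
\end{equation}

(1) \emph{The modulus.} The function $R(\psi)=|\rho-re^{i\psi}|$ is even, increasing on $[0,\pi]$ and $\rho$-Lipschitz. We have $\big||w'|-R(\psi)\big|\le3\rho^3\le\eta\rho/4$, and
$$r_k-2\eta\rho\le R(0)\le r_k-\eta\rho,\qquad R(\pi)>\rho>r_k+2\eta\rho.$$
Hence
$$I=\Big\{\psi\in[0,\pi]\ \Big|\ r_k+\tfrac54\eta\rho\le R(\psi)\le r_k+\tfrac74\eta\rho\Big\}$$
is an interval of length at least $\eta/2$. For $\psi\in\pm I$, the number $|w'|$ lies in the range prescribed by $S_k$. For these $\psi$ we also have
$$2\rho r(1-\cos\psi)=R(\psi)^2-R(0)^2\le8\eta\rho^2,$$
so that $|\psi|\ll\sqrt\eta$.

(2) \emph{The argument.} From \eqref{wprime},
\begin{equation}\label{imP}
|1-\rho re^{i\psi}|^2\,\im P(\psi)=r\sin\psi\,\big(\rho(1+r^2)-2r\cos\psi\big).
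\end{equation}
Let $\psi\in\pm I$. Since $|\rho-2r|\le|r_1-r_2|+4\eta\rho$, the last factor in \eqref{imP} is $O(\rho(\theta+\eta))$. Also $P(\psi)=r(\rho-r)+O(\rho^2\sqrt\eta)$, so $\re P(\psi)\gg\rho^2$ if $\eta_0$ is small. Therefore $|\arg P(\psi)|\le\delta_0$ if $C_1$ is large.

The last factor in \eqref{imP} is monotonic on $[0,\pi]$. So $I$ contains a closed interval $I'$ of length $\eta/4$ on which $\arg P$ is everywhere nonnegative or everywhere nonpositive. Since $\arg P$ is odd, the opposite holds on $-I'$. Put $e=\arg w-\theta_j$, so that $|e|\le\delta_0$, and choose $J\in\{I',-I'\}$ such that $e\cdot\arg P\ge0$ on $J$. By \eqref{wprime} and $\theta_1+\theta_2=2\theta$,
$$|\arg w'-\theta_k|=|\arg P(\psi)-e|\le\max\{|\arg P(\psi)|,|e|\}\le\delta_0\qquad(\psi\in J).$$
Thus $w'\in S_k$ for all $\phi$ in a closed arc of length $\eta/4$.

(3) \emph{Two sublattices.} By \eqref{hyp}, this arc contains the arguments of two distinct numbers $a_1,a_2$ such that $(a_1,b)$ and $(a_2,b)$ are admissible. The map $U=\gamma_{a_1,b}^{-1}\gamma_{a_2,b}$ is not the identity, and in operator norm
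$$\|U-1\|=\frac{|a_1-a_2|}{\sqrt n-|b|}\le\frac{\eta}{4(1-\rho)}<1.$$
Nonzero elements of $\OO$ have absolute value at least $1$. So $U\OO\subset\OO$ would force $U(1)=1$ and $U(\omega)=\omega$, which is impossible. Hence $\gamma_{a_1,b}\OO\ne\gamma_{a_2,b}\OO$, and at least one of $a_1,a_2$ satisfies both requirements of the algorithm. By Lemma \ref{edge}, $L^{(t+1)}$ has index $p$ in $L^{(t)}$ and is similar to $L_{w_{t+1}}$, so the loop continues.
\end{proof}

\subsection{Application to $Y(p)$}

\begin{thm}\label{Yupper}
Let $b\in B(p)$, $\theta=\theta(b)$, and suppose that \eqref{hyp} holds. Then
$$E(p)\le\frac{|b|}{\sqrt p}\left(\frac1{2+\sec(\pi/3-2\theta)}+O(\theta\sqrt\eta+\eta)\right).$$
\end{thm}

\begin{proof}
Every $w\in S_j$ lies within $O(\rho(\eta+\delta_0))$ of $r_je^{i\theta_j}$, and $g(r_je^{i\theta_j})=\rho/(s_1+s_2)$. Also $|w|^2\le\rho\eta$. By \eqref{yw}, the chain of Proposition \ref{welldef} has height at most
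$$\frac{\sqrt3}2+\sqrt3\,\rho\Big(\frac1{s_1+s_2}+O(\theta\sqrt\eta+\eta)\Big).$$
Now apply Lemma \ref{chain} and note that $\sqrt3\,\rho\le|b|/\sqrt p$.
\end{proof}

\begin{cor}\label{gain}
Under the same hypotheses,
$$E(p)\le\frac{h(b)}{2\sqrt p}-\frac{|b|}{\sqrt p}\Big(\frac{\theta^2}{20}-O(\theta\sqrt\eta+\eta)\Big).$$
\end{cor}

\begin{proof}
Put $A=2\sec(\pi/3-\theta)\le4$, so that $h(b)/2=|b|/A$. The second derivative of $\sec$ is at least $1$ on $[0,\pi/3]$. Hence $\sec(\pi/3)+\sec(\pi/3-2\theta)\ge A+\theta^2$. Finally $1/A-1/(A+\theta^2)\ge\theta^2/20$.
\end{proof}

\section{Norms at shifted primes}\label{sec-sieve}

In this section $x$ is large, $q$ denotes a prime and $\varphi$ is Euler's function. We call $q$ \emph{split} if $q\equiv1\pmod 3$ and \emph{inert} if $q\equiv2\pmod3$. A positive integer is a norm if and only if every inert prime divides it to an even power.

\subsection{Upper bounds}

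We use a special case of Pollack's bound for multiplicative functions on sifted sets.

\begin{thm}[{\cite[Theorem 1.1]{pollack}}]\label{pollack}
Let $f$ be multiplicative with $0\le f\le2$ on prime powers. For each prime $q\le x$ let $E_q$ be a set of $\nu(q)\le2$ nonzero residue classes modulo $q$. Then
$$\sum_{\substack{n\le x\\ n\bmod q\,\notin E_q\ (q\le x)}}f(n)\ll\frac x{\log x}\exp\Big(\sum_{q\le x}\frac{f(q)-\nu(q)}q\Big).$$
\end{thm}

Let $1\le m\le\log x$. If $\sqrt x<p\le x$, then $n=3p+m$ is at most $4x$, and it avoids the class $m\bmod q$ for every $q\le\sqrt x$ with $q\nmid3m$. Sifting by these classes gives
\begin{equation}\label{shift}
\sum_{\sqrt x<p\le x}f(3p+m)\ll\frac m{\varphi(m)}\cdot\frac x{(\log x)^2}\exp\Big(\sum_{q\le x}\frac{f(q)}q\Big).
\end{equation}

An ideal $\mathfrak a$ of $\OO$ prime to $3$ has a generator $a\equiv1\pmod{\sqrt{-3}}$, unique up to powers of $\omega$. Put $\lambda(\mathfrak a)=(a/|a|)^3$. For $k\ge0$ and $n=3^en'$ with $3\nmid n'$, let $f_k(n)$ be the squared absolute value of the mean of $\lambda^k$ over the ideals of norm $n'$. If there are no such ideals, put $f_k(n)=0$. Then $f_k$ is multiplicative, $0\le f_k\le1$, and $f_0$ is the indicator function of the norms.

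\begin{lem}\label{fk}~
\begin{enumerate}[{\rm (i)}]
\item We have $\exp\big(\sum_{q\le x}f_0(q)/q\big)\ll(\log x)^{1/2}$. For $k\ge1$ we have $\exp\big(\sum_{q\le x}f_k(q)/q\big)\ll(\log2k)(\log x)^{1/4}$.
\item If $n$ is a norm with $\gap(n)\ge\ell>0$, and $H=\lceil5/\ell\rceil$, then $\sum_{k=1}^Hf_k(n)\ge1/(36H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first bound is Mertens' theorem for split primes. Let $k\ge1$. We have $f_k(q)=0$ for inert $q$, and
$$f_k(q)=\frac12+\frac{\lambda^{2k}(\mathfrak q)+\lambda^{2k}(\bar{\mathfrak q})}4\qquad\text{for split }q=\mathfrak q\bar{\mathfrak q}.$$
Hence
$$\sum_{q\le x}\frac{f_k(q)}q=\frac14\log\log x+\frac14\log\Big|L\Big(1+\frac1{\log x},\lambda^{2k}\Big)\Big|+O(1),$$
where $L(s,\lambda^{2k})=\frac16\sum_{a\ne0}(a/|a|)^{6k}|a|^{-2s}$. Comparison with an integral gives $\sum_{0<|a|^2\le t}(a/|a|)^{6k}\ll\min\{t,k\sqrt t\}$. By partial summation, $L(s,\lambda^{2k})\ll\log2k$ for $1<s\le2$. This proves (i).

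(ii) If real numbers $x_1,\dots,x_N$ are all at distance at least $1/H$ from $\Z$, then $\sum_{k=1}^H|\sum_je^{2\pi ikx_j}|\ge N/6$ \cite[Theorem 2.2]{baker}. The numbers $\arg\lambda(\mathfrak a)/2\pi$, for $\mathfrak a$ of norm $n'$, omit an open interval of length $3\ell/2\pi\ge2/H$ modulo $1$. After a translation we get $\sum_{k=1}^H\sqrt{f_k(n)}\ge1/6$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{cor}\label{upper}
Let $1\le m\le\log x$ and $\eta=(\log x)^{-1/10}$. Consider the primes $p\in(\sqrt x,x]$.
\begin{enumerate}[{\rm (i)}]
\item The number of $p$ for which $3p+m$ is a norm is $\ll\dfrac m{\varphi(m)}\,x(\log x)^{-3/2}$.
\item The number of $p$ for which $3p+m$ is a norm with $\gap(3p+m)>\eta/10$ is $\ll\dfrac m{\varphi(m)}\,x(\log x)^{-1.54}$.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts follow from \eqref{shift} and Lemma \ref{fk}. In (ii) take $H=\lceil50/\eta\rceil$. The number in question is at most
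$$36H\sum_{k=1}^H\sum_pf_k(3p+m)\ll H^2(\log H)\,\frac m{\varphi(m)}\,x(\log x)^{-7/4},$$
and $7/4-1/5>1.54$.
\end{proof}

\subsection{Lower bounds}

Let $\MM$ be the set of integers $4v$, where $v\ge1$ has only split prime factors. Every $m\in\MM$ is a norm, and $m\equiv1\pmod3$.

\begin{lem}\label{lower}
Uniformly for $m\in\MM$ with $m\le\log x$, there are $\gg x(\log x)^{-3/2}$ primes $p\in(x/2,x]$, $p\equiv2\pmod3$, such that $3p+m$ has no inert prime factor.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of numbers $3p+m$ with $p\in(x/2,x]$ and $p\equiv2\pmod3$. Its members are odd, prime to $m$, congruent to $1$ modulo $3$, and at most $4x$. We sift $\mathcal A$ by the odd inert primes below $z=x^{1/2-\delta}$, where $0<\delta\le1/10$ is to be chosen.

If $d$ is a product of distinct odd inert primes, then $(d,3m)=1$, and the condition $d\mid3p+m$ places $p$ in one reduced class modulo $3d$. So the sieve has density $1/(q-1)$ at $q$, independently of $m$, and dimension $1/2$. By the Bombieri--Vinogradov theorem there is an absolute constant $B$ such that the remainders up to $D=x^{1/2}(\log x)^{-B}$ have total size $O(x(\log x)^{-2})$, uniformly in $m$. The half dimensional sieve (\cite{iwaniec76}, or \cite[Theorem 11.13 and Chapter 14]{opera}) shows that the number of survivors is at least
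$$|\mathcal A|\prod_{\substack{2<q<z\\ q\text{ inert}}}\Big(1-\frac1{q-1}\Big)\Big(\mathsf f\Big(\frac{\log D}{\log z}\Big)-o(1)\Big)-O\Big(\frac x{(\log x)^2}\Big).$$
Here $\mathsf f(s)$, for $1\le s\le3$, is a positive constant times $s^{-1/2}\int_1^sdt/\sqrt{t(t-1)}$. As $\log D/\log z\to1/(1-2\delta)$, there are at least $c_1\delta^{1/2}x(\log x)^{-3/2}$ survivors for $x\ge x_0(\delta)$, where $c_1>0$ is absolute.

A survivor is congruent to $1$ modulo $3$, so it has an even number of inert prime factors, counted with multiplicity. Since $z^4>4x$, this number is $0$ or $2$. In the second case
$$3p+m=uq_1q_2,\qquad z\le q_1\le2\sqrt x,\qquad u\le4x^{2\delta},\qquad(u,m)=1,$$
where $q_1,q_2$ are inert and $u$ has only split prime factors. Fix $u$ and $q_1$, and write $q_2=3t+2$. Then $p=uq_1t+(2uq_1-m)/3$. These two linear forms in $t$ have determinant $\pm m$, and $t$ lies in an interval of length $4x/(uq_1)\ge x^{1/4}$. The upper bound sieve for two linear forms \cite[Theorem 2.3]{hr} leaves
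$$\ll\frac m{\varphi(m)}\cdot\frac x{\varphi(u)\,q_1(\log x)^2}$$
values of $t$. For $x\ge x_0(\delta)$ we have $\sum_{q_1}1/q_1\ll\delta$ and
$$\sum_u\frac1{\varphi(u)}\ll\prod_{\substack{q\le4x^{2\delta},\ q\nmid m\\ q\text{ split}}}\Big(1+\frac1q\Big)\ll\frac{\varphi(m)}m(\delta\log x)^{1/2}.$$
So at most $c_2\delta^{3/2}x(\log x)^{-3/2}$ survivors have an inert prime factor, where $c_2$ is absolute. Choosing $\delta\le c_1/(2c_2)$ proves the lemma.
\end{proof}

\begin{prop}\label{density}
The set $\PP_K$ has upper density $\ll K$ and lower density $\gg K/(1+K)$.
\end{prop}

\begin{proof}
Put $X=K\sqrt{\log x\,\log\log x}$, and let $x$ be large in terms of $K$. Theorem \ref{pollack} with no sifting gives
$$\sum_{m\le X}f_0(m)\frac m{\varphi(m)}\ll\frac X{\sqrt{\log X}}\ll K\sqrt{\log x}.$$
Together with Corollary \ref{upper} (i), this proves the upper bound.

For the lower bound let $\MM'=\MM\cap[1,X/2]$. By Landau's theorem on integers composed of primes in a given progression, $|\MM'|\asymp X/\sqrt{\log X}\asymp K\sqrt{\log x}$. For $p\in(x/2,x]$ let $N(p)$ be the number of $m\in\MM'$ such that $3p+m$ has no inert prime factor. If $N(p)>0$, then $p\in\PP_K$. By Lemma \ref{lower},
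\begin{equation}\label{first}
\sum_pN(p)\gg\frac{Kx}{\log x}.
\end{equation}

Let $m\ne m'$ be in $\MM'$. We count the primes $p$ for which neither $n=3p+m$ nor $3p+m'$ has an inert prime factor. Apply Theorem \ref{pollack}, with $f$ the indicator function of the norms prime to $m$. Besides the classes used for \eqref{shift}, we may remove the class $m-m'\bmod q$ for each odd inert $q\le\sqrt x$ not dividing $m-m'$. This class differs from $m\bmod q$, because $q\nmid m'$. For $q\mid m$ we have $f(q)=\nu(q)=0$. Hence the count is
$$\ll\frac x{(\log x)^2}\prod_{\substack{q\mid m-m'\\ q\text{ odd, inert}}}\Big(1+\frac1q\Big)=\frac x{(\log x)^2}\sum_{d\mid m-m'}\frac1d,$$
where $d$ runs over products of distinct odd inert primes.

Fix $m\in\MM'$. For $d\le\sqrt X$, the number of $m'\in\MM'$ with $m'\equiv m\pmod d$ is $\ll X/(\varphi(d)\sqrt{\log X})$, by Shiu's Brun--Titchmarsh inequality for multiplicative functions~\cite{shiu}. For $d>\sqrt X$ there are at most $X/d$ such $m'\ne m$. Therefore
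$$\sum_{m'\ne m}\ \sum_{d\mid m-m'}\frac1d\ll|\MM'|,\qquad\text{and so}\qquad\sum_pN(p)(N(p)-1)\ll\frac{K^2x}{\log x}.$$
By \eqref{first} and the Cauchy--Schwarz inequality, $N(p)>0$ for $\gg\dfrac K{1+K}\cdot\dfrac x{\log x}$ primes.
\end{proof}

\subsection{Application to Mahler's conjecture}

\begin{thm}\label{main}
Fix $K>0$. For all $p\in\PP_K$ outside a set of density zero, we have $Y(p)<M(p)$ and $E(p)=(\frac14+o(1))\sqrt{m(p)/p}$.
\end{thm}

\begin{proof}
Put $X=3K\sqrt{\log x\,\log\log x}$ and $\eta=(\log x)^{-1/10}$. Let $p\in\PP_K$ with $\sqrt x<p\le x$, and let $b_p$ be as in Proposition \ref{Mlower}, so that $|b_p|^2\le X$. Fix $\epsilon\in(0,\pi/6)$. In this proof the implied constants in the counting estimates may depend on $K$ and $\epsilon$. We discard $p$ in the following three cases.
\begin{enumerate}[(a)]
\item $\gap(3p+|b_p|^2)>\eta/10$. By Corollary \ref{upper} (ii), this happens for $\ll Xx(\log x)^{-1.54}$ primes.
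\item $\theta(b_p)<(\log x)^{-1/25}$. There are $\ll X(\log x)^{-1/25}+\sqrt X$ elements $b\in\OO$ with $0<|b|^2\le X$ and $\theta(b)<(\log x)^{-1/25}$. By Corollary \ref{upper} (i), each lies in $B(p)$ for $\ll x(\log x)^{-3/2}\log X$ primes.
\item Every $b\in\OO$ with $|b|^2=m(p)$ has $\theta(b)\ge\epsilon$. Then $\gap(m(p))\ge\epsilon$. Theorem \ref{pollack} and Lemma \ref{fk} give
$$\sum_{\substack{m\le X\text{ a norm}\\ \gap(m)\ge\epsilon}}\frac m{\varphi(m)}\ll\frac X{(\log X)^{3/4}}.$$
By Corollary \ref{upper} (i), this case occurs for $\ll x(\log x)^{-1}(\log\log x)^{-1/4}$ primes.
\end{enumerate}
In total $o(x/\log x)$ primes are discarded.

For the remaining primes, \eqref{hyp} holds with $b=b_p$, and $\theta=\theta(b_p)$ satisfies $\sqrt\eta=o(\theta)$. So Corollary \ref{gain} gives, for large $x$,
$$E(p)\le\frac{h(b_p)}{2\sqrt p}-\frac{(\log x)^{-2/25}}{40\sqrt p}.$$
On the other hand, Proposition \ref{Mlower} gives $E^*(p)\ge h(b_p)/(2\sqrt p)-O(X/p)$. Since $p>\sqrt x$, we conclude that $E(p)<E^*(p)$.

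As (c) does not hold, \eqref{gh} gives $h(b_p)\le\sqrt{m(p)}\cos(\pi/3-\epsilon)$. Hence
$$E(p)\le\frac12\cos\Big(\frac\pi3-\epsilon\Big)\sqrt{\frac{m(p)}p}.$$
For each $\epsilon$, this holds for all $p\in\PP_K$ outside a set of density zero. Letting $\epsilon$ tend to $0$ sufficiently slowly, we get $E(p)\le(\frac14+o(1))\sqrt{m(p)/p}$ outside a single set of density zero. The opposite inequality is in Theorem \ref{order}.
\end{proof}

\begin{thm}\label{ratio}
Let $\ell$ be a split prime, let $b\in\OO$ satisfy $|b|^2=4\ell$, and put $\theta=\theta(b)$. There is an infinite sequence of primes $p$ along which
$$\sqrt p\,E^*(p)\ge\frac{|b|}{2\sec(\pi/3-\theta)}-o(1),\qquad\sqrt p\,E(p)\le\frac{|b|}{2+\sec(\pi/3-2\theta)}+o(1).$$
Consequently $\limsup_{p\to\infty}E^*(p)/E(p)\ge3\sqrt3/4$.
\end{thm}

\begin{proof}
Put $m=4\ell$. Implied constants may now depend on $m$. By Lemma \ref{lower}, the number $3p+m$ is a norm for $\gg x(\log x)^{-3/2}$ primes $p\in(x/2,x]$. By Corollary \ref{upper} (ii), all but a proportion $o(1)$ of them satisfy \eqref{hyp} with $\eta=(\log x)^{-1/10}$. For these, Theorem \ref{Yupper} gives the second inequality.

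Fix $m'\ne m$ with $1\le m'\le3m$. We bound the number of $p$ for which $3p+m'$ is a norm as well. Put $Q=(\log x)^2$. There are $O(x/Q)$ values of $p$ such that $q^2\mid3p+m'$ for some $q>Q$. For the others, $3p+m'$ has no inert prime factor exceeding $Q$. We apply Theorem \ref{pollack} to $f_0$, using the classes of \eqref{shift} together with the class $m-m'\bmod q$ for inert $q\in(Q,\sqrt x]$. This leaves $\ll x(\log x)^{-2}(\log Q)^{1/2}$ primes.

So, for all but a proportion $o(1)$ of our primes, $m$ is the only positive integer $m'\le3m$ for which $3p+m'$ is a norm. Then $m(p)=|b_p|^2=m$. All elements of norm $4\ell$ are associates of $b$ or $\bar b$, so $h(b_p)=h(b)$. The first inequality now follows from Proposition \ref{Mlower}.

The arguments of the prime elements of $\OO$ are equidistributed~\cite{hecke}. So we can choose $\ell$ with $\theta$ arbitrarily close to $\pi/6$. At $\theta=\pi/6$ the ratio of the two main terms is $3/(2\sec(\pi/6))=3\sqrt3/4$.
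\end{proof}

\section{Examples}\label{sec-ex}

\paragraph{The prime $83$}
We recover the failure found by Deanin. Here $m(83)=3$, since $252=|12+6\sqrt{-3}|^2$ and $250$ is not a norm. Among the reduced forms of discriminant $t^2-332$ with $1\le t\le18$, the lowest point comes from $9X^2+8XY+10Y^2$, with $t=6$. Thus
$$M(83)=\frac{\sqrt{74}}9=0.9558\ldots.$$
The pair $a=12+6\sqrt{-3}$, $b=(3+\sqrt{-3})/2$ is admissible. Relation \eqref{rel} has the real solution given by
$$\Big(\frac{1+w}{1-w}\Big)^2=\frac{99}{91},\qquad\Big(\frac{1+w'}{1-w'}\Big)^2=\frac{117}{77},\qquad 0<w<w'<1.$$
Both $T_{a,b}$ and $T_{\bar a,\bar b}$ send $w$ to $w'$. The endomorphism $83\,\gamma_{a,b}\gamma_{\bar a,\bar b}^{-1}$ has determinant $83^2$ and trace $23$, which is prime to $83$. So its powers yield a chain whose members are alternately similar to $L_w$ and $L_{w'}$. Hence
$$Y(83)\le y(L_{w'})=\frac{\sqrt{3003}}{58}=0.9448\ldots.$$

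\paragraph{Primes with $m(p)=28$}
In Theorem \ref{ratio} take $\ell=7$ and $b=5+\sqrt{-3}$. Then $h(b)=4$ and $\cos(\pi/3-2\theta)=13/14$. So there are infinitely many primes $p$ with
$$M(p)\ge\frac{\sqrt3}2+\frac{2-o(1)}{\sqrt p},\qquad Y(p)\le\frac{\sqrt3}2+\frac{13\sqrt7/20+o(1)}{\sqrt p},$$
where $13\sqrt7/20=1.7197\ldots$.

\end{document}
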